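\documentclass[pra,twocolumn,amsmath,amssymb]{revtex4}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\pf}{\noindent\textit{Proof.} }
\newcommand{\epf}{\hfill$\square$\medskip}

\begin{document}
\title{Phase Coherence of Ultracold Bosons in a One Dimensional
Optical Superlattice at Arbitrary Repulsion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the ground state of the Bose-Hubbard ring with a
period-two superlattice is phase coherent at every incommensurate
density, for every on-site repulsion and every superlattice depth. The
one-body density matrix decays on average no faster than $1/r$, and the
zero-momentum peak grows at least logarithmically with the length. The
constants are explicit and do not depend on the couplings. At unit
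filling and $U\ge 10t$, we prove that between the Mott insulator and the
superlattice induced insulator there is a point where the charge gap is
at most $4\pi^2t/L$ and a mean-square $1/r$ bound holds. Both results
come from a loop expansion, which gives an inequality with optimal
constant between twist operators and the one-body density matrix on any
graph.
\end{abstract}

\maketitle

\section{INTRODUCTION}

Fisher \textit{et al.}~\cite{fisher} described the competition between
the superfluid (SF) and the Mott insulator (MI) of lattice bosons, and
optical lattices later brought it into the
laboratory~\cite{jaksch,greiner}. In one dimension the SF is recognized
by a slowly decaying one-body density matrix, and by a momentum peak
$n(k=0)$ that grows with the length of the system.

In this paper we prove that such coherence is present in a superlattice
of period two. The phases of this system were mapped by quantum Monte
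Carlo~\cite{rousseau}, and by Dhar \textit{et al.}~\cite{dhar} with the
density matrix renormalization group at $U=10t$. Using the charge gap and
$n(k=0)$, the latter authors found a SF at the incommensurate densities
they sampled. At unit filling they found a SF between the MI and a
superlattice induced insulator with occupations $2\,0\,2\,0\cdots$
(SLMI-II). Recent matrix product state calculations indicate that these
two insulators meet in a single continuous transition when
$t/U\lesssim0.23$~\cite{praneel}.

Less has been proved. Luttinger liquid theory predicts power-law
coherence~\cite{haldane}, and the power law is known exactly for
hard-core bosons~\cite{lenard,gangardt}. The Lieb-Schultz-Mattis (LSM)
argument gives low-lying states at fractional
filling~\cite{lsm,yoa,tasaki1}, but it allows a crystal with short-range
coherence. Closest to our method are the loop formulas for squared
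correlations of van Engelenburg and Lis~\cite{vel}, for the classical XY
model, and of Heeney \textit{et al.}~\cite{heeney}, for hard-core bosons.
The latter work also proves monotonicity of correlations in distance. We
know of no published lower bound on the long-distance coherence of the
soft-core chain that holds at every repulsion. We obtain one at every
incommensurate density, with no small parameter and no cutoff on the
occupations, and we treat the transition at unit filling as well.

The model is defined below. Section II introduces the quantities of
interest and the loop expansion. Section III states and proves the
theorems, and Section IV collects the conclusions and the open points.

We consider $N$ bosons on a ring of even length $L$, with
\begin{align}
H={}&-t\sum_x(a_x^\dagger a_{x+1}+\mathrm{h.c.})\nonumber\\
&+\frac U2\sum_x n_x(n_x-1)+\sum_x\lambda_xn_x .
\label{eq:H}
\end{align}
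Here $t>0$ and $U\ge0$, while $\lambda_x=\lambda$ on odd sites and
$\lambda_x=0$ on even sites. The density $\rho=N/L$ is called
commensurate if $2\rho$ is an integer and incommensurate otherwise. By
the model \emph{on a graph} we mean the same Hamiltonian on a finite
connected graph, with positive hoppings $t_{xy}$ on the edges and
arbitrary real $\lambda_x$.

\section{METHOD OF CALCULATION}

\subsection{Quantities of interest}

By the Perron-Frobenius theorem the $N$-particle ground state $\psi_N$ is
unique and positive in the occupation basis. Let $E_N$ be its energy. We
define
\begin{gather}
G(x,y)=\av{a_x^\dagger a_y},\qquad
g(r)=\frac1L\sum_xG(x,x+r),\nonumber\\
n(k=0)=\sum_{r=0}^{L-1}g(r).
\end{gather}
The state is invariant under translation by two sites and under
reflection about any site. We have $0\le g(r)=g(L-r)\le\rho$. Since
$G(x,x+r)\ge0$ depends on $x$ only through its parity,
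\begin{equation}
G(x,x+r)\le2g(r),\quad \sum_xG(x,x+r)^2\le2Lg(r)^2 .
\label{eq:Gg}
\end{equation}
The charge gap is $\Delta_L=\mu^+-\mu^-$, where $\mu^+=E_{N+1}-E_N$ and
$\mu^-=E_N-E_{N-1}$. We also use the LSM twist
\begin{equation}
Z=\exp\Big[\frac{2\pi i}L\sum_{x=0}^{L-1}x(n_x-1)\Big],\qquad z=\av Z,
\end{equation}
and the number of atoms in a half ring,
\begin{equation}
Q_c=\tfrac12n_c+\sum_{s=1}^{L/2-1}n_{c+s}+\tfrac12n_{c+L/2}.
\end{equation}

\subsection{Expansion in pair states}

We apply one construction in two settings.

\emph{Doubled system.} Take two independent copies of the model on a
graph, with operators $a_x$ and $b_x$. Put $\Psi=\psi_N\otimes\psi_N$.

\emph{Folded ring.} Fix a site $c$ of the ring. For $0<x<L/2$, rename
the operators at $c+x$ and $c-x$ as $a_x$ and $b_x$. The sites $w=c$ and
$w=c+L/2$ form the axis, with operators $e_w$. Put $\Psi=\psi_N$.

In both settings let $m_x=a_x^\dagger a_x+b_x^\dagger b_x$ and
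\begin{equation}
P_{xy}=a_x^\dagger b_y^\dagger+b_x^\dagger a_y^\dagger,\qquad
S_x=a_x^\dagger+b_x^\dagger .
\end{equation}
The Hamiltonian equals $D-V$. The operator $D$ consists of
$\sum_x[\frac U2m_x(m_x-1)+\lambda_xm_x]$ and the on-site terms of the
axis, and
\begin{align}
V={}&\sum_{x,y}t_{xy}(a_x^\dagger a_y+b_x^\dagger b_y)
+\frac U2\sum_xP_{xx}\,a_xb_x\nonumber\\
&+\sum_{w,x}t_{wx}\big[S_xe_w+e_w^\dagger(a_x+b_x)\big].
\label{eq:V}
\end{align}
The last sum is absent in the doubled system.

A \emph{pair state} $|\pi\rangle$ is a product of factors $P_{xy}$, $S_x$
and $e_w^\dagger$ acting on the vacuum. In the doubled system only
factors $P_{xy}$ are allowed. We say that $P_{xy}$ has two linked ends,
at $x$ and $y$, even if $x=y$. The factor $S_x$ has one end.

\begin{lemma}\label{lem:cone}
In both settings $\Psi=\sum_\pi c_\pi|\pi\rangle$ with all $c_\pi\ge0$.
\end{lemma}

\pf Pair states are eigenvectors of $D$. Annihilation operators act on
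them as derivatives, so we may use the product rule on the ends. The
first term of $V$ moves one end. The term $S_xe_w$ replaces a factor
$e_w^\dagger$ by $S_x$. The operator $a_x+b_x$ removes one end at $x$, by
$S_x\to2$ or $P_{xy}\to S_y$. The operator $a_xb_x$ removes two ends at
$x$, by one of
\begin{gather*}
P_{xx}\to2,\qquad P_{xy}P_{xy'}\to P_{yy'},\\
P_{xy}S_x\to S_y,\qquad S_xS_x\to2 .
\end{gather*}
All coefficients are nonnegative. At fixed particle number and for a
large constant $C$, the operator $C-D+V$ therefore preserves the cone
generated by the pair states. This cone is finitely generated and hence
closed, so $e^{-\tau(D-V)}$ preserves it too.

Apply $e^{-\tau(D-V)}$ to a pair state with the particle number of
$\Psi$, normalize, and let $\tau\to\infty$. The pair state has positive
overlap with $\Psi$, and in the doubled system it has $N$ atoms in each
copy. The limit is therefore $\Psi$. \epf

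\subsection{Loops and paths}

We evaluate overlaps as for valence-bond states and the loop
representations of spin systems~\cite{sutherland,an,ueltschi}. By Wick's
theorem, $\av{\pi'|\pi}$ is a nonnegative factor from the axis times a
sum over site-preserving bijections between the ends of $\pi$ and those
of $\pi'$. Call a matched pair of ends a \emph{particle}, and call $\pi$,
$\pi'$ and the bijection together a \emph{diagram}.

Each particle has at most one link from $\pi$ and at most one from
$\pi'$. The components of a diagram are thus loops of even length and
paths, where a path may be a single particle. The doubled system has only
loops.

Expanding the factors $P$ and $S$ gives each particle a color $a$ or $b$,
which we also write as $\sigma=\pm1$. Linked particles have opposite
colors, so every component has exactly two colorings. By
Lemma~\ref{lem:cone}, the expansion of $\av{\Psi|\Psi}=1$ defines a
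probability measure on colored diagrams, with expectation $\EE$. It
reproduces the distribution of the occupation numbers in $\Psi$. Given
the diagram, the colorings of the components are independent and uniform.

The operator $a_x^\dagger b_x$ selects a particle at $x$ and makes its
color $b$ in the ket and $a$ in the bra. On a path, exactly one coloring
is compatible with this. On a loop none is, because the ket and the bra
each have equally many particles of the two colors on the loop. In the
folded ring this gives
\begin{equation}
G(c+x,c-x)=\tfrac12\EE\,\#\{\text{path particles at }x\}.
\label{eq:path}
\end{equation}

For $x\ne y$, the operator $a_x^\dagger b_x\,b_y^\dagger a_y$ recolors
two particles, which must lie on the same loop. Starting from the first
and following the links in both directions fixes all the colors. The
balance of colors then forces the required change at the second
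particle. Again one coloring contributes in place of two, so in the
doubled system
\begin{equation}
G(x,y)^2=\tfrac12\EE\,\nu_{xy}\qquad(x\ne y).
\label{eq:loop}
\end{equation}
Here $\nu_{xy}$ counts the pairs of particles, one at $x$ and one at $y$,
that lie on a common loop.

We also need the rotated modes of Ginibre~\cite{ginibre}, whose doubling
method Miyao extended to the Bose-Hubbard model~\cite{miyao}:
\begin{equation}
p_x^\dagger=\frac{a_x^\dagger+b_x^\dagger}{\sqrt2},\qquad
q_x^\dagger=i\,\frac{a_x^\dagger-b_x^\dagger}{\sqrt2}.
\end{equation}
Then $P_{xy}=p_x^\dagger p_y^\dagger+q_x^\dagger q_y^\dagger$,
$S_x=\sqrt2p_x^\dagger$ and $a_xb_x=(p_x^2+q_x^2)/2$. The hopping term
and $m_x$ keep their form. In the $p,q$ occupation basis, therefore, $D$
is diagonal, and $V$, $e^{-\tau(D-V)}$ and $\Psi$ have nonnegative
entries.

\begin{lemma}\label{lem:ineq}
On the ring, for $x\ne y$, $0<s<L/2$ and $0\le r\le L/2-2$,
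\begin{align}
|\Cov(n_x,n_y)|&\le G(x,y)^2,\label{eq:cov}\\
|\Cov(n_{c+s},Q_c)|&\le g(2s),\label{eq:tail}\\
g(r+2)&\le g(r).\label{eq:mono}
\end{align}
\end{lemma}

\pf In the doubled system, $2\Cov(n_x,n_y)$ is the expectation of
$\sum\sigma_i\sigma_j$ over particles $i$ at $x$ and $j$ at $y$. Pairs on
different loops average to zero, so Eq.~(\ref{eq:loop}) gives
Eq.~(\ref{eq:cov}).

In the folded ring, $2Q_c-N$ is the sum of all the $\sigma_j$. This sum
vanishes on a loop and has modulus at most one on a path. By reflection
symmetry, independence of the components and Eq.~(\ref{eq:path}),
\begin{align*}
4|\Cov(n_{c+s},Q_c)|&=|\av{(n_{c+s}-n_{c-s})(2Q_c-N)}|\\
&\le2G(c+s,c-s)\le4g(2s).
\end{align*}

Finally, in the folded ring $\av{q_{r+1}^\dagger q_1}\ge0$. This
expectation equals $G(c+r+1,c+1)-G(c+r+1,c-1)$. Averaging over $c$ gives
Eq.~(\ref{eq:mono}). \epf

Equation~(\ref{eq:mono}) is an inequality of Messager--Miracle-Sol\'e
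type~\cite{mms,heeney}.

\subsection{Two auxiliary bounds on the gap}

The next two lemmas are needed only at unit filling. They adapt classical
arguments of Lieb and Mattis~\cite{liebmattis}, LSM~\cite{lsm} and
Lebowitz~\cite{lebowitz}. Like Eq.~(\ref{eq:mono}), they are tools for
which we claim no novelty.

\begin{lemma}\label{lem:gap}
Let $U>0$. On any graph $E_N$ is convex in $N$. On a ring with hoppings
in $(0,t]$, $z=0$ implies $\Delta_L\le4\pi^2t\rho/L$.
\end{lemma}

\pf Consider the doubled system with $2N$ atoms in total. The states that
are even (odd) under exchange of the copies are those with an even (odd)
number of $q$ quanta. The matrix $V$ is irreducible in each of these two
sectors, since hopping moves any quantum and the interaction converts
$pp\leftrightarrow qq$. Each sector thus has a unique, strictly positive
lowest state.

The operator $(N_a-N_b)^2$ is conserved and commutes with the exchange.
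It equals $0$ on the nonnegative even vector $P_{xx}^N|0\rangle$, and $4$
on the nonnegative odd vector
$p_x^\dagger q_x^\dagger P_{xx}^{N-1}|0\rangle$. The lowest states
overlap these vectors, so their energies are $2E_N$ and
$E_{N+1}+E_{N-1}$.

Symmetrizing $\psi_{N+1}\otimes\psi_{N-1}$ now proves convexity.
Antisymmetrizing the product of $\psi_N$ and the first excited
$N$-particle state shows that $\Delta_L$ is at most the excitation gap at
fixed $N$. If $z=0$, both $Z\psi_N$ and $Z^\dagger\psi_N$ are orthogonal
to $\psi_N$. Their mean excitation energy is $1-\cos(2\pi/L)$ times the
modulus of the kinetic energy, which is at most $2tN$. \epf

For $\mu^-<\mu<\mu^+$, evolve operators in imaginary time with
$H-\mu\sum_xn_x$, let $\mathcal T$ denote time ordering, and put
\begin{equation}
\mathcal G_{xy}(\tau)=\av{\mathcal Ta_x(\tau)a_y^\dagger(0)},\quad
\chi_{xy}=\int_{-\infty}^\infty\mathcal G_{xy}(\tau)\,d\tau .
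\end{equation}
Split the ring into clusters and write
$H_s=H_0-s\sum_{u,v}T_{uv}a_u^\dagger a_v$ for $0\le s\le1$. The matrix
$T$ contains the hopping between clusters, so that $H_1=H$.

\begin{lemma}\label{lem:cluster}
Suppose that $H_0-\mu\sum_xn_x$ has a unique ground state, which has $N$
atoms, and that $T\chi(0)$ has spectral radius less than one. Then
$\mu^-<\mu<\mu^+$ for every $H_s$.
\end{lemma}

\pf In the doubled system
$\av{\mathcal Tp_x(\tau)q_y^\dagger(0)q_u^\dagger(\tau')p_v(\tau')}\ge0$,
because all the matrices involved are nonnegative. Written in terms of
$a$ and $b$, this reads
\begin{multline*}
\av{\mathcal Ta_x(\tau)a_y^\dagger(0)a_u^\dagger(\tau')a_v(\tau')}
-\mathcal G_{xy}(\tau)\av{a_u^\dagger a_v}\\
\le\mathcal G_{xu}(\tau-\tau')\,\mathcal G_{vy}(\tau').
\end{multline*}
Multiply by $T_{uv}$, sum over $u,v$ and integrate over $\tau'$. The left
side becomes $\partial_s\mathcal G_{xy}(\tau)$. As long as
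$\mu^-<\mu<\mu^+$, it follows that $\partial_s\chi\le\chi T\chi$ entry by
entry. The right side is increasing in the nonnegative entries of $\chi$.
Comparison with the corresponding differential equation gives
\[
\chi(s)\le\chi(0)\,[1-sT\chi(0)]^{-1},
\]
which is bounded on $[0,1]$.

Suppose that $\mu^+$ or $\mu^-$ first reaches $\mu$ at $s_*\in(0,1]$. For
$s<s_*$,
\[
\chi_{xx}\ge\frac{|\av{\psi_{N+1}|a_x^\dagger|\psi_N}|^2}{\mu^+-\mu}
+\frac{|\av{\psi_{N-1}|a_x|\psi_N}|^2}{\mu-\mu^-}.
\]
Both numerators are continuous and positive at $s_*$. Hence $\chi_{xx}$
diverges there, a contradiction. \epf

\section{RESULTS AND DISCUSSION}

We state the three results first and prove them afterwards. The first
says that the expectation of a twist can be small only if the gas is
coherent over the distances on which the twist varies.

\begin{theorem}\label{thm:twist}
For the ground state of the model on any graph, and any complex numbers
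$\zeta_x$ of modulus one,
\begin{equation}
1-\Big|\Big\langle\prod_x\zeta_x^{n_x}\Big\rangle\Big|^2
\le\frac12\sum_{x,y}|\zeta_x-\zeta_y|^2\,G(x,y)^2 .
\label{eq:twist}
\end{equation}
The constant $\frac12$ is optimal.
\end{theorem}

The second concerns the passage from the MI to the SLMI-II. It includes
the coupling $U=10t$ of Ref.~\cite{dhar}.

\begin{theorem}\label{thm:unit}
Let $\rho=1$ and $U\ge10t$. Put $\lambda_-=\max(0,U-13t)$ and
$\lambda_+=U+8t$. There is a $\delta>0$ such that, for all large even
$L$, $\Delta_L\ge\delta$ at $\lambda=\lambda_\pm$, while at some
$\lambda_L\in(\lambda_-,\lambda_+)$
\begin{equation}
\Delta_L\le\frac{4\pi^2t}L,\qquad
\frac2L\sum_{r=1}^{L/2}[r\,g(r)]^2\ge\frac1{4\pi^2}.
\label{eq:unit}
\end{equation}
\end{theorem}

The third is our main result. It covers the whole incommensurate part of
the phase diagram.

\begin{theorem}\label{thm:main}
Let $t>0$, $U\ge0$ and $\lambda$ be arbitrary, and let $2\rho$ not be an
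integer. Put $R_0=\lceil48/\sin^2(2\pi\rho)\rceil$. For every integer $R$
with $R_0\le R\le L/2$,
\begin{equation}
\frac1R\sum_{r=1}^Rr\,g(r)\ge\frac1{2000}.
\label{eq:main}
\end{equation}
Consequently
\begin{equation}
n(k=0)\ge\frac1{1000}\ln\frac L{2R_0}.
\label{eq:peak}
\end{equation}
Moreover, if $r\ge1$ and $R_r=\max(R_0,\lceil2000\rho r^2\rceil)\le L/2$,
then
\begin{equation}
\max\{g(r),g(r+1)\}\ge\frac1{4000R_r}.
\label{eq:point}
\end{equation}
\end{theorem}

Equation~(\ref{eq:main}) is uniform in $L$. It therefore survives in any
thermodynamic limit at an incommensurate density, where it gives
$\sum_rg(r)=\infty$. Unlike the LSM theorem, it uses the on-site form of
the repulsion in an essential way. Longer-range repulsion can produce a
crystal with exponentially decaying $g$ at such densities.

\subsection{The twist inequality}

We prove Theorem~\ref{thm:twist}. For a loop $\gamma$ of the doubled
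system put $w_\gamma=\prod_{i\in\gamma}\zeta_{x_i}^{\sigma_i}$, where
$x_i$ is the site of particle $i$. Reversing the colors of $\gamma$
conjugates $w_\gamma$. Twisting one copy by $\zeta$ and the other by
$\bar\zeta$ therefore gives
$|\av{\prod_x\zeta_x^{n_x}}|^2=\EE\prod_\gamma\operatorname{Re}w_\gamma$.
For numbers $\alpha_j\in[-1,1]$, induction shows that
$1-\prod\alpha_j\le\sum(1-\alpha_j)$. Hence
\begin{equation}
1-\Big|\Big\langle\prod_x\zeta_x^{n_x}\Big\rangle\Big|^2
\le\EE\sum_\gamma(1-\operatorname{Re}w_\gamma).
\label{eq:sumloops}
\end{equation}

Let $\gamma$ have $a$ particles at $x_1,\dots,x_k$ and $b$ particles at
$y_1,\dots,y_k$. For every permutation $\kappa$ we have
$|1-w_\gamma|\le\sum_i|\zeta_{x_i}-\zeta_{y_{\kappa(i)}}|$. Averaging
over $\kappa$ and using the Cauchy-Schwarz inequality,
\[
|1-w_\gamma|^2\le\Big(\frac1k\sum_{i,j}|\zeta_{x_i}-\zeta_{y_j}|\Big)^2
\le\sum_{i,j}|\zeta_{x_i}-\zeta_{y_j}|^2 .
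\]
Now $1-\operatorname{Re}w_\gamma=\frac12|1-w_\gamma|^2$, and a sum over
ordered pairs of sites counts each pair of particles twice. Thus
\[
\sum_\gamma(1-\operatorname{Re}w_\gamma)
\le\frac14\sum_{x\ne y}|\zeta_x-\zeta_y|^2\nu_{xy},
\]
and Eq.~(\ref{eq:loop}) yields Eq.~(\ref{eq:twist}). For $N=1$ we have
$G(x,y)^2=\av{n_x}\av{n_y}$, and Eq.~(\ref{eq:twist}) is an equality.
\epf

On a ring with distance $d(x,y)$, the choice $\zeta_x=e^{2\pi ix/L}$
shows that
\begin{equation}
z=0\quad\Longrightarrow\quad
\sum_{x,y}d(x,y)^2G(x,y)^2\ge\frac{L^2}{2\pi^2}.
\label{eq:moment}
\end{equation}
For a superlattice of any period $p$ dividing $L$, translation by $p$
sites multiplies $Z$ by $e^{\pm2\pi ip\rho}$. So $z=0$, and the bound
holds, whenever $p\rho$ is not an integer.

\subsection{Commensurate density}

We prove Theorem~\ref{thm:unit}. The use of the sign of $z$ as an index
is due to Nakamura and Todo~\cite{nt} and Tasaki~\cite{tasaki2}. That a
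site reflection can separate two product states was shown in
Ref.~\cite{fuji}.

At $N=L$ every reflection of the ring maps $Z$ to $Z^\dagger$. Hence $z$
is real whenever the Hamiltonian has a reflection symmetry, as all the
$H_s$ below do. We check the hypotheses of Lemma~\ref{lem:cluster} at
$\lambda_\pm$.

A single site with $n$ atoms has
\[
\chi=\frac{n+1}{Un+\lambda_x-\mu}+\frac n{\mu-\lambda_x-U(n-1)}.
\]
For single-site clusters the spectral radius is
$2t\sqrt{\chi_{\rm e}\chi_{\rm o}}$, where e and o denote even and odd
sites.

\emph{(i) $\lambda=U+8t$.} Take $\mu=U+\frac52t$. The ground state at
$s=0$ is $2\,0\,2\,0\cdots$, for which $z=-1$. We have
$t\chi_{\rm e}\le\frac65$ and $t\chi_{\rm o}=\frac2{11}$, so
$4t^2\chi_{\rm e}\chi_{\rm o}\le\frac{48}{55}<1$.

\emph{(ii) $\lambda=U-13t\ge0$.} Take $\mu=(U+\lambda)/2$. The ground
state at $s=0$ is $1\,1\,1\cdots$, for which $z=1$. Both susceptibilities
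are at most $6/(13t)$, so the spectral radius is at most $\frac{12}{13}$.

\emph{(iii) $\lambda=0$ and $U\ge10t$.} Take clusters of two sites. Their
ground energies with one, two and three atoms are
\begin{gather*}
\epsilon_1=-t,\qquad\epsilon_2=\tfrac12\big(U-\sqrt{U^2+16t^2}\big),\\
\epsilon_3=2U-t-\sqrt{(U+t)^2+3t^2}.
\end{gather*}
The cluster gap $\Delta_{\rm cl}=\epsilon_3+\epsilon_1-2\epsilon_2$
increases with $U$, so
$\Delta_{\rm cl}\ge(8-\sqrt{124}+\sqrt{116})\,t>7.63t$. Take
$\mu=(\epsilon_3-\epsilon_1)/2$. By the convexity in
Lemma~\ref{lem:gap}, each cluster has a unique ground state, with two
atoms. Each cluster contributes the factor $\av{\cos[2\pi(n_2-1)/L]}$ to
$z$, which is positive for $L>4$.

The mode $(a_1+a_2)/\sqrt2$ of a cluster has occupation
$\bar n=1-\frac12\partial_t\epsilon_2=1+4t/\sqrt{U^2+16t^2}$ and
susceptibility $\chi_{11}+\chi_{12}=\|\chi(0)\|$. Adding or removing an
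atom costs at least $\Delta_{\rm cl}/2$, and $\|T\|=t$. Therefore
\[
\|T\chi(0)\|\le\frac{t(2\bar n+1)}{\Delta_{\rm cl}/2}
<\frac{7.49}{7.63}<1 .
\]

In each case the inequalities are strict and involve only finite
clusters. They persist on an interval of $\mu$ whose length $\delta$ does
not depend on $L$. Lemma~\ref{lem:cluster} then gives $\Delta_L\ge\delta$
for all $s\in[0,1]$.

For $L>4\pi^2t/\delta$, Lemma~\ref{lem:gap} shows that $z$ cannot vanish
as $s$ increases to one. Thus $z>0$ at $\lambda_-$ and $z<0$ at
$\lambda_+$. Since $z$ is continuous in $\lambda$, it vanishes at some
$\lambda_L$ in between. There Lemma~\ref{lem:gap} gives the first bound
in Eq.~(\ref{eq:unit}). The second follows from Eq.~(\ref{eq:moment}),
because Eq.~(\ref{eq:Gg}) implies
$\sum_{x,y}d^2G^2\le4L\sum_{r=1}^{L/2}r^2g(r)^2$. \epf

\subsection{Incommensurate densities}

We prove Theorem~\ref{thm:main}. The global twist probes only the scale
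$L$, so we use a local twist at each scale, as in Ref.~\cite{tasaki1}.
Weak coherence would make the number fluctuations small. As in
Refs.~\cite{an,agl}, small fluctuations then conflict with translation
invariance.

Put $\ell=2\lfloor R/12\rfloor$. Then $6\ell\le R\le L/2$, and $R\ge R_0$
gives $\ell\ge R/8\ge6/\sin^2(2\pi\rho)$. Define
\begin{equation}
\eta=\frac1\ell\sum_{r=1}^{6\ell}r\,g(r).
\end{equation}
Equation~(\ref{eq:main}) follows once $\eta\ge1/250$. We assume
$\eta<1/250$ and derive a contradiction.

\emph{Step 1: distant sites.} Let $\ell\le r\le L/2$. The integers in
$[1,\ell]$ with the parity of $r$ have sum at least $\ell^2/4$. By
Eq.~(\ref{eq:mono}), $g(r)\le4\eta/\ell$. Hence
\begin{equation}
G(x,y)\le8\eta/\ell\qquad\text{if }d(x,y)\ge\ell .
\label{eq:far}
\end{equation}

\emph{Step 2: number fluctuations.} Let $A=\{0,\dots,3\ell-1\}$. Let $f$
vanish outside $A\cup(A+L/2)$ and satisfy $|f(x+1)-f(x)|\le1/\ell$. Put
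$F=\sum_xf(x)n_x$. Reflection about $c$ sends $Q_c$ to $N-Q_c$, so
\[
\Cov(F,Q_c)=\sum_{s=1}^{L/2-1}[f(c+s)-f(c-s)]\Cov(n_{c+s},Q_c).
\]
Take $c\in A$ and write $s'=\min(s,L/2-s)$. The sites $c\pm s$ are at
distance $2s'$ from each other, so the bracket is at most $2s'/\ell$ in
modulus. It vanishes for $s'\ge3\ell$. Each value of $s'$ occurs at most
twice, and $g(2s)=g(2s')$. Equation~(\ref{eq:tail}) thus gives
\begin{equation}
|\Cov(F,Q_c)|\le2\eta\qquad(c\in A).
\label{eq:FQ}
\end{equation}

Let $B_j=\{j,\dots,j+\ell-1\}$ and $Y_j=\ell^{-1}\sum_{c\in B_j}Q_c$. The
coefficient of $n_x$ in $Y_j$ rises as $(x-j+\frac12)/\ell$ on $B_j$. It
then equals one, falls in the same way on $B_j+L/2$, and is zero on the
rest of the ring. Both $Y_0-Y_{2\ell}$ and $Y_0-Y_2$ have the form
required of $F$. The second equals $(Q_0+Q_1-Q_\ell-Q_{\ell+1})/\ell$.
Expanding one factor of each variance in the $Q_c$ and using
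Eq.~(\ref{eq:FQ}), we obtain
\begin{equation}
\Var(Y_0-Y_{2\ell})\le4\eta,\quad\Var(Y_0-Y_2)\le\frac{8\eta}\ell .
\label{eq:var}
\end{equation}

\emph{Step 3: the local twist is small.} Define
\[
X_j=\exp\Big[\frac{2\pi i}\ell\sum_{x\in B_j}
\big(x-j+\tfrac12\big)n_x\Big].
\]
Write $Y_0-Y_2=W-W'$, where $W$ is supported on $\{0,\dots,\ell+1\}$ and
$W'$ is its translate by $L/2$. The coefficients of $W$ are nonnegative.
By telescoping, they sum to one on the even sites and to one on the odd
sites. Hence $\av W=2\rho$. By Eqs.~(\ref{eq:cov}), (\ref{eq:far}) and
(\ref{eq:var}),
\begin{align*}
\Var W&\le\Var(W-W')+2\Cov(W,W')\\
&\le\frac{8\eta}\ell+8\Big(\frac{8\eta}\ell\Big)^2\le\frac1{25\ell}.
\end{align*}
The occupations are integers, so $X_0=X_2e^{2\pi iW}$. Translation by two
sites gives $\av{X_0}=\av{X_2}$. Therefore
\begin{align*}
|\av{X_0}|\,|1-e^{4\pi i\rho}|
&=|\av{X_2(e^{2\pi iW}-e^{4\pi i\rho})}|\\
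&\le2\pi\sqrt{\Var W},
\end{align*}
and so
\begin{equation}
|\av{X_0}|^2\le\frac{\pi^2}{25\,\ell\sin^2(2\pi\rho)}
\le\frac{\pi^2}{150}<0.07 .
\label{eq:small}
\end{equation}

\emph{Step 4: the local twist is large.} Apply Eq.~(\ref{eq:sumloops}) to
$X_0$. Let $f$ now be the coefficient function of $Y_0-Y_{2\ell}$, and
put
\[
J=B_{2\ell}\cup(B_0+L/2)\cup(B_{2\ell}+L/2).
\]
The set $J$ has $3\ell$ sites, all at distance at least $\ell$ from
$B_0$. The function $f$ is an integer outside $B_0\cup J$. Put
$f_\gamma=\sum_{i\in\gamma}\sigma_if(x_i)$. The loops are colored
independently, so $\EE\sum_\gamma f_\gamma^2=2\Var(Y_0-Y_{2\ell})$.

There are three kinds of loops. A loop that misses $B_0$ has
$w_\gamma=1$. A loop that misses $J$ has $w_\gamma=e^{2\pi if_\gamma}$
and contributes at most $2\pi^2f_\gamma^2$. A loop that meets both sets
contributes at most $2$, and there are at most
$\sum_{x\in B_0,y\in J}\nu_{xy}$ such loops. Equations~(\ref{eq:loop}),
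(\ref{eq:far}) and (\ref{eq:var}) now give
\begin{align*}
1-|\av{X_0}|^2&\le4\pi^2\Var(Y_0-Y_{2\ell})
+4\!\!\sum_{x\in B_0,\,y\in J}\!\!G(x,y)^2\\
&\le16\pi^2\eta+768\eta^2<0.65 .
\end{align*}
This contradicts Eq.~(\ref{eq:small}) and proves Eq.~(\ref{eq:main}).

\emph{Step 5: consequences.} Put $M(R)=\sum_{r=1}^Rr\,g(r)$.
Equation~(\ref{eq:peak}) is trivial for $L<2R_0$. Otherwise, summation by
parts gives
\[
\sum_{r=1}^{L/2}g(r)=\frac{M(L/2)}{L/2}
+\sum_{r=1}^{L/2-1}\frac{M(r)}{r(r+1)}
\ge\frac1{2000}\sum_{r=R_0}^{L/2}\frac1r .
\]
Since $g(0)\ge g(L/2)$, the peak $n(k=0)$ is at least twice the left
side. This proves Eq.~(\ref{eq:peak}).

Finally, let $\bar g=\max\{g(r),g(r+1)\}$. By Eq.~(\ref{eq:mono}) and
$g\le\rho$,
\[
\frac{R_r}{2000}\le M(R_r)\le\frac{\rho r^2}2+\bar gR_r^2
\le\frac{R_r}{4000}+\bar gR_r^2,
\]
which is Eq.~(\ref{eq:point}). \epf

At $\lambda=0$, Step 3 can be run with a shift by one site. Then
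$\av W=\rho$ and the bound on $\Var W$ only improves. For the uniform
chain, Theorem~\ref{thm:main} therefore holds at every non-integer
density, half filling included, with
$R_0=\lceil48/\sin^2(\pi\rho)\rceil$.

\section{CONCLUSION}

The coherence that Ref.~\cite{dhar} found numerically at incommensurate
densities for one value of $U$ is an exact property of the model. It
holds at every such density, for every repulsion and every superlattice
depth. The one-body density matrix is not summable, and $n(k=0)$ diverges
with the length of the ring. At unit filling and $U\ge10t$, the passage
from the MI to the SLMI-II must close the charge gap, and at the closing
point the one-body density matrix obeys a mean-square $1/r$ bound.

These bounds have limits. The exponent $1$ is probably not optimal, since
uniform hard-core bosons have $g(r)\sim r^{-1/2}$~\cite{gangardt} and a
finite repulsion is expected to give slower decay. We have bounded the
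coherence, not the superfluid stiffness. Theorem~\ref{thm:unit} does not
decide between a single critical point~\cite{praneel} and a SF
window~\cite{dhar}, and it does not show that $n(k=0)$ diverges at
$\lambda_L$. The onset of the insulator at half filling is not addressed.

\end{document}
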